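\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\pom}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Sharp integrability of the Poisson kernel]{Uniform rectifiability and harmonic measure: the sharp order of integrability of the Poisson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

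\begin{abstract}
We prove a scale invariant reverse H\"older inequality for harmonic measure in open sets $\Omega\subset\ree$, $n\ge2$, with no connectivity assumption and no upper Ahlfors-David bound. The main hypothesis is a packing condition, with constant $N$, on the places where the complement has small volume. It holds for 1-sided NTA domains with uniformly rectifiable boundary, and for all open sets with exterior Corkscrews. When surface measure does obey an upper bound, with constant $M$, we deduce that the Poisson kernel lies in $L^q$ for $q=1+M^{-CN}$. Up to the value of $C$, this is optimal in $M$ and $N$ simultaneously.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorem of F. and M. Riesz \cite{RR}, made quantitative by Lavrentiev \cite{La}, harmonic measure on a rectifiable Jordan curve is absolutely continuous with respect to arclength. Hofmann and Martell \cite{HM} proved a scale invariant counterpart in space. If $\Omega\subset\ree$ is a 1-sided NTA domain with uniformly rectifiable (UR) boundary, then harmonic measure is weak-$A_\infty$. Equivalently, the Poisson kernel satisfies a weak reverse H\"older inequality with some exponent $q>1$.

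In this paper we determine the size of $q$. We also show that a reverse H\"older inequality survives when the interior Corkscrew condition, the Harnack Chain condition and the upper Ahlfors-David bound are all dropped. Uniform rectifiability is replaced by a packing condition with a constant $N$ (Definition \ref{d:pack}). In the setting of \cite{HM}, $N$ grows at most linearly with the Carleson norm that measures uniform rectifiability. The terminology in the following statement is explained in Subsection \ref{s:not}.

\begin{theorem}\label{t:main}
Let $\Omega\subset\ree$, $n\ge2$, be an open set with large complement which satisfies the packing condition with constant $N$. Let $B=B(x,r)$ be a boundary ball, $\Delta=B\cap\pom$, and $X\in\Omega\setminus2B$.
\begin{enumerate}
\item If $\sigma$ is locally finite, then for $s=c/N$,
\begin{equation}\label{e:rhs}
\Big(\frac{\omega^X(\Delta)}{r^n}\Big)^s\le\frac{CN^{n+1}}{r^n}\int_{2\Delta}(k^X)^s\,d\sigma .
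\end{equation}
\item If $\sigma(\Delta(y,t))\le Mt^n$ for all boundary balls $B(y,t)$, where $M\ge2$, then $\omega^X\ll\sigma$ and
\begin{equation}\label{e:rhq}
\int_\Delta(k^X)^q\,d\sigma\le C\,\omega^X(2\Delta)^q\,\sigma(\Delta)^{1-q},\qquad q=1+M^{-CN}.
\end{equation}
\end{enumerate}
The constants $c$ and $C$ do not depend on $M$ or $N$.
\end{theorem}

The exponent in \eqref{e:rhq} is best possible, apart from the value of $C$ (Theorem \ref{t:sharp}).

Let us compare this with earlier work. After Dahlberg's theorem on Lipschitz domains \cite{Da}, the $A_\infty$ property was proved for NTA domains with Ahlfors-David regular (ADR) boundary by David and Jerison \cite{DJ} and by Semmes \cite{Se}. Bennewitz and Lewis \cite{BL} obtained weak-$A_\infty$ without Harnack Chains. The domains of \cite{HM} were later found to have exterior Corkscrews \cite{AHMNT}. Azzam, Hofmann, Martell, Mourgoglou and Tolsa \cite{AHMMT} then showed that, given ADR and interior Corkscrews, weak-$A_\infty$ is equivalent to UR together with a weak local John condition. In these extensions of Dahlberg's theorem, $q$ depends on the ADR constant in an unspecified way.

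The results closest to ours are due to Badger and to Azzam. Badger \cite{Ba} showed that $\sigma\ll\omega$ in NTA domains with locally finite $\sigma$; his estimate in a given ball depends on the ratio $\sigma(\Delta)/r^n$. In that class $\omega\ll\sigma$ may fail \cite{AMT}, so \eqref{e:rhs} cannot be upgraded to absolute continuity. Azzam \cite{Az} bounded the $A_\infty$ constant of a semi-uniform domain by an exponential of the UR constant, the ADR constant being held fixed. In an NTA domain his UR constant is comparable to $M$, so that bound is at best exponential in $M$. Theorem \ref{t:main} gives a power of $M$, and does so without connectivity.

Our hypotheses do not cover all the domains of \cite{AHMMT}: a ball with a flat slit fails the packing condition. What is new here is the inequality \eqref{e:rhs}, which is free of upper regularity, and the sharp size of $q$.

\subsection{Notation and Definitions}\label{s:not}

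\begin{itemize}
\item We write $F=\ree\setminus\Omega$, $\delta(Y)=\dist(Y,F)$ and $\sigma=H^n|_{\pom}$. Hausdorff content is denoted by $H^n_\infty$.
\item A \emph{boundary ball} is a ball $B(x,r)$ with $x\in\pom$ and $0<r<\diam\pom$. We put $\Delta(x,r)=B(x,r)\cap\pom$.
\item $\omega^X$ is harmonic measure, $k^X$ is the density of its absolutely continuous part with respect to $\sigma$, and $G$ is the Green function, extended by zero.
\item The \emph{Whitney cubes} are the maximal closed dyadic cubes $I$ with $\dist(I,F)\ge100\diam I$. The center of $I$ is $X_I$, its side length is $\ell(I)$, and $\delta_I:=\delta(X_I)\approx\ell(I)$. Distinct cubes \emph{share a face} if $H^n(I\cap I')>0$; then $|X_I-X_{I'}|\le\delta_I/50$. A \emph{polyhedron} is the interior of a finite union of Whitney cubes.
\item Unless otherwise indicated, $c$, $C$ and implicit constants depend only on $n$ and on the numbers $\lambda,\kappa$ below.
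\end{itemize}

The Corkscrew, Harnack Chain, ADR and (1-sided) NTA conditions have their usual meaning, as in \cite{HM}. By \cite{DS}, an ADR boundary is UR if and only if
\[
\N:=\sup_{x_0\in\pom,\ r>0}r^{-n}\int_0^r\!\int_{\Delta(x_0,r)}\beta_2(x,t)^2\,d\sigma(x)\frac{dt}t<\infty .
\]
Here $\beta_2(x,t)^2=\inf_Pt^{-n-2}\int_{\Delta(x,t)}\dist(y,P)^2d\sigma(y)$, the infimum being over hyperplanes.

\begin{definition}({\bf Large complement}).
$\Omega$ has large complement if, for some $\lambda>0$, every boundary ball satisfies $H^n_\infty(F\cap B(x,r))\ge\lambda r^n$.
\end{definition}

\begin{definition}\label{d:pack}({\bf Packing condition}).
Fix $\kappa>0$, and define the \emph{thin set}
\[
\T:=\big\{Y\in\Omega:\ \delta(Y)<\diam\pom,\ \ |F\cap B(Y,2\delta(Y))|<\kappa\,\delta(Y)^{n+1}\big\}.
\]
$\Omega$ satisfies the packing condition with constant $N\ge1$ if
\begin{equation}\label{e:pack}
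\iint_\T\frac{|f|}{\delta}\,dY\le N\iint_\Omega|\nabla f|\,dY,\qquad f\in C_c^\infty(\Omega).
\end{equation}
\end{definition}

By mollification, \eqref{e:pack} extends to $BV$ functions with compact support in $\Omega$. An ADR boundary forces a large complement. So do exterior Corkscrews, and they also make $\T$ empty for small $\kappa$, so that $N=1$.

\subsection{Statement of the Main Results}

Theorem \ref{t:main} will be deduced from a weighted Poincar\'e inequality in which surface measure does not appear.

\begin{theorem}\label{t:poin}
Let $\Omega$ be as in Theorem \ref{t:main}. Let $B=B(x,r)$ be a boundary ball, let $u\ge0$ be harmonic in $\Omega\cap2B$, and let $0<s\le c/N$. Then every Lipschitz function $f$ with compact support in $\Omega$ satisfies
\[
\iint_B|f|\Big(\frac u\delta\Big)^sdY\le Cr\iint_{2B}|\nabla f|\Big(\frac u\delta\Big)^sdY .
\]
\end{theorem}

The next statement shows that Theorem \ref{t:main} contains the theorem of Hofmann and Martell.

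\begin{proposition}\label{p:ur}
Let $\Omega$ be a 1-sided NTA domain with $\N<\infty$, and with $H^n_\infty(\Delta(x,r))\ge\lambda r^n$ for all boundary balls. Then the packing condition holds with $\kappa=\kappa(n)$ and $N=C(1+\N)$, where $C$ depends only on $n$, $\lambda$ and the Harnack Chain constants.
\end{proposition}

\begin{corollary}\label{c:main}
Estimate \eqref{e:rhq} holds
\begin{enumerate}
\item with $q=1+e^{-C(1+\N)}$ in a 1-sided NTA domain with UR boundary, where $C$ depends on $n$ and the ADR and Harnack Chain constants;
\item with $q=1+M^{-C}$ in any open set with exterior Corkscrews and upper regularity constant $M\ge2$, where $C$ depends on $n$ and the Corkscrew constant.
\end{enumerate}
\end{corollary}

The first exponent can also be obtained by combining \cite{Az} with \cite{HPR}. Both exponents are optimal.

\begin{theorem}\label{t:sharp}
Let $M\ge2$ and $N\ge1$. There is a 1-sided NTA domain which satisfies the packing condition with constant $CN$, and
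\[
H^n_\infty(\Delta(x,r))\ge\lambda r^n,\qquad\sigma(\Delta(x,r))\le CMr^n
\]
for all boundary balls, but for which $k^X\notin L^q(\sigma)$ when $q=1+M^{-N/3}$. Here $C,\lambda,\kappa$ and the 1-sided NTA constants depend only on $n$. If $M=2$, we may arrange that $\N\le CN$. If $N=1$, we may arrange that the domain is NTA, with constants depending only on $n$.
\end{theorem}

\section{Outline of the Proof}

Put $w=(u/\delta)^s$, so that $|\nabla w|\lesssim sw/\delta$ by Harnack's inequality. If \eqref{e:pack} held with $\Omega$ in place of $\T$, we could apply an unweighted Poincar\'e inequality to $fw$ and absorb the term containing $\nabla w$. That Hardy inequality is false near any flat piece of the boundary. We therefore replace $w$ by a truncation $g\le w$, built by a stopping time argument, and estimate the total variation of $g$. The construction is in the spirit of the $\eps$-approximation of Varopoulos and Garnett \cite[Chapter VIII]{Ga}.

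The variation has two main sources. The first is the family of Whitney cubes on which $g=w$. These pack, with constant $CN$, against the variation of $g$ itself, and each carries a factor $s$. The second is the family of truncations. To control it we show in Section \ref{s:lines} that, inside a set of bounded perimeter, $u/\delta$ drops by at most $e^{-CN}$ along many parallel segments. Thus $w$ hardly drops at all along them if $sN$ is small. A truncation is allowed only where there is no substantial region nearby on which $w$ is much larger. This rule takes the place of connectivity.

Several ideas are borrowed. The maximal function of projected surface measure comes from \cite{DJ}. Counting short chords in order to pack non-flat cubes is a device of F\"assler, Orponen and Rigot \cite{FOR}. The passage to \eqref{e:rhq} is a form of Gehring's lemma \cite{Ge}. The use of nearly opaque screens in the examples goes back to Bishop and Jones \cite{BJ}.

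\section{Some basic estimates}\label{s:basic}

In Sections \ref{s:basic}--\ref{s:trunc}, $\Omega$ has large complement and satisfies \eqref{e:pack}. We first recall some known facts. By \cite{MZ}, if $\mu(B(Y,r))\le Kr^n$ for all balls, then
\begin{equation}\label{e:mz}
\int|f|\,d\mu\le C_nK\iint|\nabla f|\,dY,\qquad f\in C_c^\infty(\ree).
\end{equation}
Next suppose that $H^n_\infty(F\cap B(Z,r))\ge\lambda'r^n$. If $v\ge0$ is continuous and subharmonic in $B(Z,4r)$ and vanishes on $F$, then (\cite{Bo}, \cite[Chapter 6]{HKM})
\begin{equation}\label{e:bou}
\sup_{B(Z,2r)}v\le\big(1-c(n,\lambda')\big)\sup_{B(Z,4r)}v .
\end{equation}
A set with large complement is Wiener regular. For a boundary ball $B$ of radius $r$ and $X\in\Omega\setminus2B$, one has the standard bounds
\begin{equation}\label{e:green}
\sup_BG(\cdot,X)\lesssim r^{1-n}\omega^X(4\Delta),\qquad\omega^X(\Delta)\lesssim r^{-2}\iint_{2B}G(\cdot,X).
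\end{equation}
The first comes from \eqref{e:bou} and the maximum principle. The second holds because the Laplacian of $G(\cdot,X)$ is $\omega^X$ away from $X$.

Finally, for every point $Y$, every $a>0$ and every fixed $K$, summing a geometric series gives
\begin{equation}\label{e:sum}
\sum\big\{\delta_I^{-1}:\ \delta_I\ge a,\ Y\in B(X_I,K\delta_I)\big\}\le C_K/a .
\end{equation}

\begin{lemma}\label{l:poin}
Let $B$ be a boundary ball and $\rho=\dist(\cdot,\ree\setminus B)$. If $g\in BV(B)$ vanishes near $F\cap B$, then $\iint_B|g|\lesssim\int\rho\,|Dg|$.
\end{lemma}

\begin{proof}
Assume that $B$ has radius 1, and let $m$ be the mean of $g$ on $\frac12B$. Frostman's lemma gives a measure $\mu$ on $F\cap\frac14\overline B$ with mass $\gtrsim\lambda$ and $\mu(B(Y,r))\le r^n$. Apply \eqref{e:mz} to mollifications of $\chi(g-m)$, where $\chi\in C_c^\infty(\frac12B)$ equals 1 on $\frac13B$. With the usual Poincar\'e inequality, this bounds $|m|$, and hence $\iint_{\frac12B}|g|$, by $C\int_{\frac12B}|Dg|$. Integration along radii gives $\iint_B|g|\lesssim\iint_{\frac12B}|g|+\int\rho|Dg|$.
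\end{proof}

\begin{lemma}\label{l:fat}
If $Z\in F$ and $0<r<\diam\pom$, then $|(F\cup\T)\cap B(Z,r)|\gtrsim r^{n+1}$.
\end{lemma}

\begin{proof}
On $B(Z,r/3)\setminus(F\cup\T)$, the maximal function of $1_{F\cap B(Z,r)}$ is $\gtrsim\kappa$. By the weak type inequality, that set has measure $\lesssim|F\cap B(Z,r)|$.
\end{proof}

Let $V$ be a polyhedron, $e$ a unit vector, and $Y\notin\partial V$. We write $\ell_V(Y,e)$ for the length of the component of $(Y+\mathbb Re)\setminus\partial V$ that contains $Y$. When this is finite, $Y^+$ denotes the forward endpoint of the component.

\begin{lemma}\label{l:chord}
For every Borel function $\psi\ge0$,
\[
\iint_{\{\ell_V(Y,e)<\infty\}}\frac{\psi(Y^+)}{\ell_V(Y,e)}\,dY\le\int_{\partial V}\psi\,dH^n .
\]
\end{lemma}

\begin{proof}
On a line parallel to $e$, each bounded component contributes the value of $\psi$ at its forward endpoint. Now integrate over the lines, using that orthogonal projection is 1-Lipschitz.
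\end{proof}

\section{Bounded perimeter implies a Hopf lemma along lines}\label{s:lines}

In this section $B=B(0,1)$ is a boundary ball, $u>0$ is harmonic in $\Omega\cap2B$, and $\varphi=\log(u/\delta)$. Then $\delta<1<\diam\pom$ on $B$, and
\begin{equation}\label{e:grad}
|\nabla\varphi|\lesssim1/\delta\quad\text{in }\Omega\cap\tfrac32B .
\end{equation}

\begin{lemma}\label{l:cone}
Let $J$ be a Whitney cube meeting $B$, and let $\Lambda\ge1$, $t\ge0$. Let $\mathcal E_J(t)$ be the set of $Y\in\Omega\cap B$ such that $\varphi(Y)<\varphi(X_J)-t$ and, for some $Y'\in J\cap B$,
\begin{equation}\label{e:cone}
\delta(Z)\ge|Z-Y|/\Lambda\quad\text{for all }Z\in[Y,Y'].
\end{equation}
Then $H^n_\infty(\mathcal E_J(t))\le C_\Lambda e^{-t/C_\Lambda}\delta_J^n$.
\end{lemma}

\begin{proof}
Constants here may depend on $\Lambda$. Since $\mathcal E_J(t)\subset B(X_J,2\Lambda\delta_J)$, we may assume that $t$ is large. Then $|Y-Y'|>\delta(Y')/2$, by \eqref{e:grad}. For $Z=Y+\tau(Y'-Y)$, $0\le\tau\le1$, condition \eqref{e:cone} gives both $\delta(Z)\ge\tau\delta(Y')/(2\Lambda)$ and $\delta(Z)\ge\delta(Y)/(2\Lambda)$. Hence the convex hull of $B(Y,\delta(Y)/(4\Lambda))$ and $B(Y',\delta(Y')/(4\Lambda))$ lies in $\Omega\cap2B$.

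This hull contains a ball $B(X,\delta_J/(10\Lambda))$, where $X$ is one of boundedly many fixed points of $J$. Fix $X$, and let $D$ be the union of the corresponding hulls. It is star-shaped with respect to that ball and has diameter $\approx\delta_J$. So it is a Lipschitz domain with controlled character, and $d_Y:=\dist(Y,\partial D)\approx\delta(Y)$.

Let $\Delta_Y=\partial D\cap B(Y,2d_Y)$. By the maximum principle and the comparison of the Green function with harmonic measure in Lipschitz domains \cite{Da,CFMS},
\[
u(Y)\gtrsim u(X)\,\delta_J^{n-1}G_D(Y,X)\gtrsim u(X)\,\delta_J^{n-1}d_Y^{1-n}\,\omega_D^X(\Delta_Y).
\]
Thus $\omega^X_D(\Delta_Y)\lesssim e^{-t}(d_Y/\delta_J)^n$. Choose a disjoint Vitali subfamily of the balls $B(Y,2d_Y)$. Since $\sum d_Y^n\lesssim H^n(\partial D)\lesssim\delta_J^n$, the union of the chosen $\Delta_Y$ has harmonic measure $\lesssim e^{-t}$. By Dahlberg's theorem $\omega_D^X\in A_\infty(H^n|_{\partial D})$, and therefore $\sum d_Y^n\lesssim e^{-t/C}\delta_J^n$.
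\end{proof}

For a Whitney cube $I$ we put $W_I=B(X_I,5\delta_I)$.

\begin{lemma}\label{l:lines}
Let $I\not\subset\T$ be a Whitney cube with $W_I\subset B$. Let $V$ be a polyhedron containing the interior of $I$, with $H^n(\partial V\cap W_I)\le A\delta_I^n$. Then there is a family of segments parallel to a unit vector $e$, whose projection on $e^\perp$ has measure at least $c_0\delta_I^n$, with the following properties. Each segment starts in $B(X_I,\ell(I)/4)$, stays in $B(X_I,3\delta_I)$, and ends at its first point on $\partial V$. Along it,
\[
\varphi\ge\varphi(X_I)-C_AN .
\]
The constant $c_0$ does not depend on $A$.
\end{lemma}

\begin{proof}
We use coordinates in which $X_I=0$ and $\delta_I=1$.

\smallskip\noindent{\bf Step 1}: choice of the segments.
Since $I\not\subset\T$, some ball of radius $\ell(I)/4$ meets $F\cap B(0,3)$ in a set of measure $\gtrsim1$. Let $e$ point toward its center. Write points as $(x,t)\in e^\perp\times\mathbb R$, with $\pi(x,t)=x$. By Fubini's theorem there is a set of points $x$ with $|x|<\ell(I)/4$, of measure at least $3c_0$, for which $\{x\}\times(0,3)$ meets $F\cap B(0,3)$. For such $x$, let $t(x)$ be the first $t>0$ with $(x,t)\in\partial V$. The segment of $x$ is $\{x\}\times[0,t(x)]$.

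Let $\mu$ be the image of $H^n|_{\partial V\cap W_I}$ under $\pi$. We keep a set $\Sigma$ of these $x$, of measure at least $2c_0$, on which the maximal function of $\mu$ is at most $CA$. Apply the Poincar\'e inequality on the discs $\{|x'-x|<2^{-j}r\}$ at each height $t$, integrate in $t$, and sum over $j\ge0$. After removing a null set from $\Sigma$, we obtain
\begin{equation}\label{e:tube}
\int_{|x'-x|<r}\int_0^3|1_V(x',t)-1_V(x,t)|\,dt\,dx'\lesssim Ar^{n+1},\qquad x\in\Sigma,\ 0<r<1 .
\end{equation}

\smallskip\noindent{\bf Step 2}: near misses.
Let $\Lambda\ge100$ be large, depending on $A$. A point $Y=(x,t)$ on the segment of some $x\in\Sigma$ is a \emph{near miss} if $\Lambda\delta(Y)<t(x)-t$. Let $\mathcal J$ be the family of Whitney cubes containing a near miss. We claim that
\begin{equation}\label{e:miss}
\sum_{J\in\mathcal J}\delta_J^n\le C_AN .
\end{equation}
These cubes lie in $\overline V\cap B(0,4)$. For those contained in $\T$, it suffices to apply \eqref{e:pack} to $\chi1_V$, where $\chi\in C_c^\infty(W_I)$ equals 1 on $B(0,4)$.

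Now let $J\not\subset\T$ contain the near miss $Y=(x,t)$, and put $d=\delta(Y)$. Then $|F\cap B(Y,3d)|\gtrsim d^{n+1}$. Since $\Lambda d<3$ and $\delta(x,0)>0.99$, we have $t>0.9$. Hence $V$ contains $\{x\}\times[t-\Lambda d/4,t+\Lambda d/4]$. Consider the $x'$ with $|x'-x|<3d$ for which the line over $x'$ misses $V$ throughout one of the intervals
\[
(t-\Lambda d/4,\ t-3d),\qquad(t+3d,\ t+\Lambda d/4).
\]
By \eqref{e:tube}, they form a set of measure $\lesssim Ad^n/\Lambda$. Fix $\Lambda$ so large that at most half of $F\cap B(Y,3d)$ lies over this set. Every remaining point $Z$ of $F\cap B(Y,3d)$ satisfies $\ell_V(Z,e)\le\Lambda\delta_J$ and $Z^+\in W_I$. Therefore
\[
\delta_J^n\lesssim\delta_J^{-1}\big|\{Z\in B(X_J,4\delta_J):\ \ell_V(Z,e)\le\Lambda\delta_J,\ Z^+\in W_I\}\big| .
\]
By \eqref{e:sum} and Lemma \ref{l:chord}, the sum over these $J$ is $\lesssim\Lambda A$. This proves \eqref{e:miss}.

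\smallskip\noindent{\bf Step 3}: the drop of $\varphi$.
Let $D_J(x)$ be the supremum of the $t\ge0$ with $x\in\pi(\mathcal E_J(t))$, or 0 if there are none. By Lemma \ref{l:cone}, $\int D_J\,dx\le C_\Lambda\delta_J^n$.

Fix $x\in\Sigma$. List the cubes of $\mathcal J\cup\{I\}$ met by its segment as $J_0=I,J_1,\dots$, in order of entry. Let $Y$ lie between the entry points of $J_i$ and $J_{i+1}$, or beyond that of $J_i$ if $J_i$ is the last cube. Let $Y'$ be the last point, up to and including $Y$, that lies in $J_0\cup\dots\cup J_i$; say $Y'\in J_l$. No point strictly between $Y'$ and $Y$ is a near miss. So \eqref{e:cone} holds, and $\varphi(Y)\ge\varphi(X_{J_l})-D_{J_l}(x)$. Since $\varphi$ has bounded oscillation on each cube, induction on $i$ shows that on the whole segment
\[
\varphi\ge\varphi(X_I)-\sum_{J\in\mathcal J\cup\{I\}}\big(D_J(x)+C\big)1_{\pi(J)}(x).
\]
By \eqref{e:miss}, the integral of the last sum is at most $C_AN$. Chebyshev's inequality finishes the proof.
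\end{proof}

\section{Proofs of Theorems \ref{t:poin} and \ref{t:main}}

\subsection{The weighted Poincar\'e inequality}

The main step is the following discrete statement, whose proof we postpone to Section \ref{s:trunc}.

\begin{lemma}[Truncation Lemma]\label{l:key}
Let $B$ and $u$ be as in Section \ref{s:lines}, and let $0<s\le c/N$. Put $\rho(Y)=(1-|Y|)_+$ and $w_I=(u(X_I)/\delta_I)^s$. For every finite family $\U$ of Whitney cubes meeting $B$,
\[
E:=\sum_{I\in\U}w_I|I\cap B|\ \lesssim\ T:=\sum_{I\in\U,\ I'\notin\U}w_I\int_{I\cap I'}\rho\,dH^n .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:poin}]
We may assume that $B=B(0,1)$. Adding to $u$ a constant which then tends to 0, we may assume that $u>0$. By \eqref{e:grad}, $(u/\delta)^s\approx w_I$ on $I$. Let $f_I$ be the mean of $|f|$ on $I$. Apply Lemma \ref{l:key} to the cubes meeting $B$ with $f_I>t$, and integrate over $t>0$. With all sums taken over cubes meeting $B$, this gives
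\[
\sum_Iw_If_I|I\cap B|\lesssim\sum_{I\ne I'}w_I|f_I-f_{I'}|\,H^n(I\cap I')\lesssim\sum_Iw_I\iint_I|\nabla f| .
\]
It remains to add the bounds $\iint_I\big||f|-f_I\big|\lesssim\iint_I|\nabla f|$.
\end{proof}

\subsection{Passing to the boundary}

We now fix $s=c/N\le1/2$, and drop the pole $X$ from the notation.

\begin{lemma}\label{l:bdry}
Suppose that $\sigma$ is locally finite, $B=B(x,r)$ is a boundary ball, and $X\in\Omega\setminus2B$. Then
\[
\iint_{B\cap\Omega}(G/\delta)^s\,dY\lesssim r\int_{3\Delta}k^s\,d\sigma .
\]
\end{lemma}

\begin{proof}
For small $h$, let $\{Y_i\}$ be a maximal $h$-separated subset of $2B\cap\{h<\delta<2h\}$. Let $x_i\in\pom$ be nearest to $Y_i$, and put $\Delta_i=\Delta(x_i,12h)$. These sets have bounded overlap. By \eqref{e:green}, $G\lesssim h^{1-n}\omega(\Delta_i)$ on $B(Y_i,h)$.

Moreover $\sigma(\Delta_i)\gtrsim h^n$. Indeed, cover $\pom\cap\overline{B(x_i,3h)}$ by finitely many open balls, of radii $r_j$. Apply Lemma \ref{l:poin} in $B(x_i,3h)$ to the indicator of $\Omega$ minus these balls. Since $B(Y_i,h)\subset\Omega$, we find $h^{n+1}\lesssim\sum r_j^{n+1}+h\sum r_j^n$, whence $\sum r_j^n\gtrsim h^n$.

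Now use Theorem \ref{t:poin} with $u=G$, and with $f$ equal to $\min(1,(\delta/h-1)_+)$ on $2B$. For any positive continuous function $\psi$,
\begin{align*}
\frac1r\iint_{B\cap\{\delta>2h\}}(G/\delta)^s&\lesssim\sum_i\omega(\Delta_i)^s\sigma(\Delta_i)^{1-s}\\
&\le\sum_i\Big(\psi(x_i)^{s-1}\omega(\Delta_i)+\psi(x_i)^s\sigma(\Delta_i)\Big).
\end{align*}
Letting $h\to0$, we get
\[
\frac1r\iint_{B\cap\Omega}(G/\delta)^s\lesssim\int_{3\Delta}\psi^{s-1}d\omega+\int_{3\Delta}\psi^sd\sigma .
\]
By approximation, this holds for all Borel $\psi$ bounded away from $0$ and $\infty$. Take $\psi=j$ on a $\sigma$-null set carrying the singular part of $\omega$, and $\psi=\min(j,\max(k,1/j))$ elsewhere. The right side is then at most $2\int_{3\Delta}k^sd\sigma+j^{s-1}+j^{-s}\sigma(3\Delta)$. Let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (1)]
There is a ball $B'$ of radius $r/12$, centered in $\Delta$, with $\omega(\Delta)\lesssim\omega(B')\lesssim r^{n-1}\sup_{2B'}G$. Let $d$ be the distance to the complement of $4B'$, and let $Y$ maximize $d^{(n+1)/s}G$. We may assume that the maximum is positive. On $B(Y,sd(Y)/2)$ we have $G\le2^{n+1}G(Y)$. Since $G$ is subharmonic, it follows that $G\ge G(Y)/2$ on a fixed fraction of that ball. Hence
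\[
\iint_{4B'}G^s\gtrsim\big(sd(Y)\big)^{n+1}G(Y)^s\gtrsim(sr)^{n+1}\sup_{2B'}G^s .
\]
Now apply Lemma \ref{l:bdry} to $4B'$, noting that $12B'\subset2B$ and that $\delta\le r$ on $4B'$.
\end{proof}

\subsection{Higher integrability}\label{s:geh}

\begin{proof}[Proof of Theorem \ref{t:main} (2)]
Assume that $r=1$ and, after multiplying $\omega$ and $G$ by a constant, that $\omega(2\Delta)=1$. On $2\Delta$ define $d=\dist(\cdot,\ree\setminus2B)$, $\nu=d^n\omega$, $K=d^nk$, and
\[
\mathcal M(y)=\sup_{0<a\le d(y)}d(y)^n\,\frac{\omega(\Delta(y,a))}{a^n}.
\]
Let $t\ge t_0:=1000^n$ and $\mathcal M(y)>t$. Every radius at which the expression above exceeds $t$ is less than $d(y)/1000$. Choose such a radius $a$, larger than half their supremum. Put $B_y=B(y,a)$ and $\Delta_y=\Delta(y,a)$. Then
\[
\nu(\Delta_y)\approx\nu(100\Delta_y)\approx ta^n .
\]
By the two estimates in \eqref{e:green}, $G\gtrsim a^{1-n}\omega(\Delta_y)$ on a fixed fraction of $2B_y$. Lemma \ref{l:bdry} therefore gives $t^sa^n\le C\int_{6\Delta_y}K^sd\sigma$.

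Set $b=(C'M)^{-1/s}$ with $C'$ large. As $\sigma(6\Delta_y)\le M(6a)^n$, the set $\{K\le bt\}$ may be deleted from the last integral at the price of doubling $C$. Vitali's lemma, applied to the balls $6B_y$, now yields
\begin{equation}\label{e:level}
\nu(\{\mathcal M>t\})\lesssim t^{1-s}\int_{\{K>bt\}}K^s\,d\sigma,\qquad t\ge t_0 .
\end{equation}
Let $\Phi(t)=\int_{\{K>t\}}K\,d\sigma\le2^n$. The right side of \eqref{e:level} is at most $b^{-1}\Phi(bt)$, which tends to 0 as $t\to\infty$. So $\mathcal M<\infty$ $\omega$-a.e. in $2\Delta$, and this implies $\omega\ll\sigma$ there. Since $B$ may be any small boundary ball, $\omega\ll\sigma$ on $\pom$.

By the density theorem for Hausdorff measure, $\limsup_{a\to0}a^{-n}\sigma(\Delta(y,a))\ge c_n$ for $\sigma$-a.e. $y$. Hence $K\lesssim\mathcal M$ a.e., and \eqref{e:level} gives $\Phi(C_1t)\le C_1t^{1-s}\int_{\{K>bt\}}K^sd\sigma$ for some $C_1\ge1$. Put $C_2=4C_1^2$. We have $t^{1-s}K^s\le K/(2C_1)$ where $K>C_2t$, and $t^{1-s}K^s\le K/b$ where $K>bt$. Therefore
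\[
\Phi(C_2t)\le\frac{2C_1}b\big(\Phi(bt)-\Phi(C_2t)\big),\qquad\text{so that}\qquad\Phi(C_2t)\le(1-cb)\,\Phi(bt).
\]
Iteration gives $\Phi(t)\lesssim(t/t_0)^{-\gamma}$ for $t\ge t_0$, where $\gamma=cb/\log(C_2/b)\ge2M^{-CN}$. Hence $\int K^qd\sigma\lesssim1$ for $q=1+M^{-CN}$. This is \eqref{e:rhq}, because $k\le K$ on $\Delta$ and $\sigma(\Delta)^{q-1}\le M^{1/M}\le2$.
\end{proof}

\section{Proof of the Truncation Lemma}\label{s:trunc}

We use a large parameter $A$ and a small parameter $\eps$, to be fixed at the end. The product $sN$ is assumed small in terms of both. Constants depend on $A$ or $\eps$ only when this is displayed.

\subsection{The stopping time construction}

Call $J\in\U$ \emph{inner} if $\rho_J:=\rho(X_J)\ge10^4\delta_J$. Then $\rho\approx\rho_J$ on $B(X_J,3000\delta_J)$. For inner $J$, put
\[
B_J=B(X_J,500\delta_J),\qquad t_J(I)=\frac{|X_I-X_J|}{100\,\delta_J},
\]
and let $U_J$ be the union of the Whitney cubes $I$ meeting $B$ with $w_I>\frac32w_J$. If $t_J(I)\le4$ and $I'$ shares a face with $I$, then $\delta_I\le401\delta_J$. Consequently $|t_J(I)-t_J(I')|\le1/10$ and $I\cup I'\subset B(X_J,420\delta_J)$.

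We start from the function $g_0=\sum_{I\in\U}w_I1_I$ and lower it in stages, keeping it constant on each Whitney cube. Examine the inner cubes one at a time, in order of non-increasing $\delta_J$. Let $g_J$ be the current function when $J$ is examined. We \emph{select} $J$ if
\begin{equation}\label{e:sel}
\text{(a) }g_J(J)=w_J,\qquad\text{(b) }J\not\subset\T,\qquad\text{(c) }\iint_{B_J\cap U_J}g_J\le\eps\,w_J\delta_J^{n+1}.
\end{equation}
In that case we replace $g_J$ by $g_J^+=\min(g_J,m_J)$, where
\[
m_J(I)=\begin{cases}w_J\min\big(2,\max(\frac12,t_J(I))\big),&t_J(I)\le\tau_J,\\ \infty,&t_J(I)>\tau_J.\end{cases}
\]

The number $\tau_J\in[3,4]$ is chosen as follows. Call $(I,I')$ an \emph{outer pair} of $J$ if the cubes share a face and $t_J(I)\le\tau_J<t_J(I')$. For such a pair $m_J(I)=2w_J$. A given pair is outer for a set of $\tau_J$ of length $\lesssim\ell(I')/\delta_J$, and $\{g_J>2w_J\}\subset U_J$. Averaging in $\tau_J$ and using (c), we can therefore arrange that
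\begin{equation}\label{e:outer}
\sum_{(I,I')\text{ outer}}\big(g_J(I')-2w_J\big)_+H^n(I\cap I')\lesssim\eps\,w_J\delta_J^n .
\end{equation}

Let $\G$ be the family of selected cubes and $g$ the final function. Let $\R$ be the family of inner cubes $I$ with $g(I)=w_I$. Put
\[
P=\int\rho\,|Dg|,\qquad S=\sum_{J\in\G}\rho_Jw_J\delta_J^n,\qquad R=\sum_{I\in\R}\rho_Iw_I\delta_I^n .
\]
All three are finite. For $\theta>0$, let $V_\theta$ be the polyhedron formed by the cubes on which $g>\theta$. Then $P=\int_0^\infty\int_{\partial V_\theta}\rho\,dH^n\,d\theta$.

\subsection{The mass and the variation}

The function $g_J-g_J^+$ is supported in $B_J$. By (c),
\begin{equation}\label{e:loss}
\iint(g_J-g_J^+)\le\iint_{B_J}g_J\lesssim w_J\delta_J^{n+1}.
\end{equation}
Since $E=\iint_Bg_0$ and $\delta_J\le\rho_J$, Lemma \ref{l:poin} gives
\begin{equation}\label{e:E}
E\lesssim P+S .
\end{equation}
Next we claim that
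\begin{equation}\label{e:P}
P\lesssim T+S+sR+sE .
\end{equation}
Consider a face $I\cap I'$ meeting $B$, with $g(I)<g(I')$.

\smallskip\noindent{\bf Case 1}: $I\notin\U$. The jump is at most $w_{I'}$, so these faces contribute at most $T$.

\smallskip\noindent{\bf Case 2}: $I\in\U$ and $g(I)=w_I$. The jump is at most $w_{I'}-w_I\lesssim sw_I$. Inner cubes thus contribute $\lesssim sR$. If $I$ is not inner, then $\rho\lesssim\ell(I)$ on $I$, and $\int_{\partial I}\rho\lesssim\iint_I(\rho/\ell(I)+|\nabla\rho|)\lesssim|I\cap B|$. Such cubes contribute $\lesssim sE$.

\smallskip\noindent{\bf Case 3}: $g(I)=m_J(I)$ for some $J\in\G$. If $m_J(I')<\infty$, the jump is $\lesssim w_J\ell(I)/\delta_J$. Summing over $I\subset B_J$ gives a contribution $\lesssim\rho_Jw_J\delta_J^n$. Otherwise $(I,I')$ is an outer pair, and \eqref{e:outer} gives the same bound. This proves \eqref{e:P}.

\subsection{The cubes that are left untouched}

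We now show that
\begin{equation}\label{e:R}
R\le C_\eps(NP+S).
\end{equation}
With $de$ the normalized measure on the unit sphere, define
\[
\Gamma_\theta(I)=\int\big|\{Y\in2B_I:\ \ell_{V_\theta}(Y,e)\le2000\,\delta_I\}\big|\,de+|2B_I\cap V_\theta\cap\T| .
\]
By \eqref{e:sum} and Lemma \ref{l:chord},
\[
\sum_{I\in\R}\rho_I\delta_I^{-1}\Gamma_\theta(I)\lesssim\int_{\partial V_\theta}\rho\,dH^n+\iint_{V_\theta\cap\T}\frac\rho\delta .
\]
The integral of the right side in $\theta$ is $P+\iint_\T\rho g/\delta$. This is $\lesssim NP$, by \eqref{e:pack} for $\rho g$ and Lemma \ref{l:poin}. Hence the cubes of $\R$ for which
\begin{equation}\label{e:gamma}
\int_0^\infty\Gamma_\theta(I)\,d\theta\ge c_\eps w_I\delta_I^{n+1}
\end{equation}
contribute at most $C_\eps NP$. They include all cubes of $\R$ contained in $\T$.

Next, $g_I-g$ is a sum of functions $g_J-g_J^+$ with $\delta_J\le\delta_I$. By \eqref{e:sum} and \eqref{e:loss},
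\[
\sum_{I\in\R}\rho_I\delta_I^{-1}\iint_{B_I}(g_I-g)\lesssim S .
\]
So the cubes with $\iint_{B_I}(g_I-g)>\frac\eps2w_I\delta_I^{n+1}$ contribute at most $CS/\eps$.

Let $I\in\R$ be neither of this kind nor contained in $\T$. It suffices to prove \eqref{e:gamma} for $I$. This cube satisfies (a) and (b), but was not selected, since $g(I)=w_I$. So (c) fails, and therefore
\[
\iint_{B_I\cap U_I}g\ge\frac\eps2\,w_I\delta_I^{n+1}.
\]
Let $\eps_1=c\eps$ with $c$ small, and put $H=2B_I\cap U_I\cap V_{\eps_1w_I}$. We use coordinates in which $X_I=0$ and $\delta_I=1$.

\smallskip\noindent{\bf Case 1}: $|H|\le\eps_1$. Then $\iint_{B_I\cap U_I}\min(g,2w_I)\le\frac\eps4w_I$, and so
\[
\int_{2w_I}^\infty|V_\theta\cap B_I|\,d\theta\ge\frac\eps4\,w_I .
\]
Let $\theta>2w_I$ and $Y\in V_\theta\cap B_I$. Since $V_\theta\cap2B_I\subset H$, the set $V_\theta$ fills at most a quarter of $B(Y,1)$. Thus $[Y,Y+e]\subset V_\theta$ for at most a quarter of the directions $e$. For at least half of the directions, $\ell_{V_\theta}(Y,e)\le2$. Hence $\Gamma_\theta(I)\ge\frac12|V_\theta\cap B_I|$, and \eqref{e:gamma} follows.

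\smallskip\noindent{\bf Case 2}: $|H|>\eps_1$. We show that many segments from $I$ to $H$ pass through $F\cup\T$. Let $Z\in H$. If $\delta>C_3s$ on $[0,Z]$, then $s|\varphi(Z)-\varphi(0)|\lesssim1/C_3$ by \eqref{e:grad}. For $C_3$ large, this contradicts $Z\in U_I$. So $[0,Z]$ has a first point $p(Z)$ at which $\delta\le C_3s$.

This point depends only on the direction of $Z$. In polar coordinates, we see that the $Z\in H$ with $|Z-p(Z)|<\eta$ form a set of measure $\lesssim\eta$. We take $\eta=c\eps_1$ and discard them, keeping a set of measure at least $\eps_1/2$.

For a remaining $Z$, write $p(Z)=t_0Z$, so that $t_0\gtrsim1$ and $1-t_0\gtrsim\eta$. Let $t\in[t_0-\eta^2,t_0]$. The cube $(1-t)I+tZ$ has side $\gtrsim\eta$, and its center is within $C(\eta^2+s)$ of $F$. As $\eta$ is small and we may assume $s\le\eta^2$, it contains a ball of radius $c\eta$ centered on $F$. By Lemma \ref{l:fat}, the set
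\[
\big\{(Z',Z,t)\in I\times H\times[0,1]:\ Y:=(1-t)Z'+tZ\in F\cup\T\big\}
\]
has measure at least $c_\eps$.

Let $\theta<\eps_1w_I$. Almost every such triple has $Z',Z\in V_\theta$ and $Y\notin\partial V_\theta$. Write $Z=Z'+ae$ with $|e|=1$ and $0<a\le1001$. Then $Y\in2B_I$, and either $Y\in V_\theta\cap\T$, or $Y\notin\overline{V_\theta}$ and $\ell_{V_\theta}(Y,e)\le a$. For fixed $(a,e,t)$, the point $Y$ is a translate of $Z'$. So the measure of the set of triples is $\lesssim\Gamma_\theta(I)$. This proves \eqref{e:gamma}, and hence \eqref{e:R}.

\subsection{The selected cubes}

The last estimate we need is
\begin{equation}\label{e:S}
S\lesssim T+P/A+\eps S .
\end{equation}
We begin with two observations.

First, $g(I)\ge w_I/4$ for $I\in\G$. Otherwise, let $J$ be the first selected cube with $m_J(I)<w_I/4$. By (a), and since $m_I(I)=w_I/2$, the cube $J$ comes after $I$. So $\delta_J\le\delta_I$. Also $w_J<w_I/2$, so $I\subset B_J\cap U_J$, and $g_J(I)\ge w_I/4>w_J/2$. For small $\eps$ this contradicts (c) for $J$.

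Second, let $\G_\theta=\{I\in\G:4\theta<w_I<8\theta\}$. The balls $W_I$, $I\in\G_\theta$, are pairwise disjoint. Indeed, if $I$ precedes $I'$ and their balls meet, then $t_I(I')<1/10$. Thus $m_I(I')=w_I/2<w_{I'}$, contradicting (a) for $I'$.

Let $\Sigma_\theta$ be the union of the faces $I'\cap I''$ of the following two kinds:
\begin{itemize}
\item $I'\in\U$, $I''\notin\U$ and $\theta<w_{I'}$;
\item $(I'',I')$ is an outer pair of some $J\in\G$, and $2w_J\le\theta<g_J(I')$.
\end{itemize}
By \eqref{e:outer}, $\int_0^\infty\int_{\Sigma_\theta}\rho\,dH^n\,d\theta\lesssim T+\eps S$. We claim that for $I\in\G_\theta$,
\begin{multline}\label{e:claim}
\delta_I^n\lesssim A^{-1}H^n(\partial V_\theta\cap W_I)+H^n(\Sigma_\theta\cap W_I)\\
+\sum_{J\in\G}\delta_J^{-1}\big|W_I\cap B_J\cap U_J\cap\{g_J>\theta\}\big| .
\end{multline}
Granting this, multiply by $\rho_I$, sum over $\G_\theta$ using disjointness, and integrate in $\theta$. The left side gives $S/8$. By (c), the last term gives at most $C\eps S$. Thus \eqref{e:S} follows.

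To prove \eqref{e:claim}, we may assume that $H^n(\partial V_\theta\cap W_I)\le A\delta_I^n$. By (b) and the first observation, Lemma \ref{l:lines} applies to $I$ and $V_\theta$. Since $sC_AN$ is small,
\begin{equation}\label{e:high}
w_{I'}>\tfrac34w_I\quad\text{for every Whitney cube $I'$ meeting one of the segments.}
\end{equation}
Almost every segment ends on a face $I'\cap I''$ with $g(I')>\theta\ge g(I'')$. If $I''\notin\U$, this face lies in $\Sigma_\theta$. Otherwise \eqref{e:high} shows that $g(I'')\neq w_{I''}$. So $m_J(I'')\le\theta$ for some $J\in\G$. Then $w_J\le2\theta<w_I/2$, and in particular $J\ne I$.

\smallskip\noindent{\bf Case 1}: $J$ precedes $I$. Then $|X_{I''}-X_I|\le4\delta_I\le4\delta_J$. If we had $t_J(I'')<2$, it would follow that
\[
m_J(I)\le m_J(I'')+w_J/25<2\theta<w_I,
\]
contradicting (a) for $I$. Hence $m_J(I'')=2w_J\le\theta$. Since $m_J(I')\ge g(I')>\theta$, we must have $m_J(I')=\infty$. So $(I'',I')$ is an outer pair of $J$, and again the face lies in $\Sigma_\theta$.

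\smallskip\noindent{\bf Case 2}: $J$ follows $I$. The segment has length at least $\ell(I)/4\ge c\delta_J$. By \eqref{e:high}, its final portion of length $c\delta_J$ lies in $W_I\cap B_J\cap U_J\cap\{g_J>\theta\}$. By Fubini's theorem, the segments that end in this way project to a set whose measure is bounded by a constant times the $J$-th term of \eqref{e:claim}.

\smallskip
The segments ending on $\Sigma_\theta$ project to a set of measure at most $H^n(\Sigma_\theta\cap W_I)$. The whole family projects to a set of measure at least $c_0\delta_I^n$. This proves \eqref{e:claim}.

\subsection{Conclusion}

When $sN$ is small in terms of $A$ and $\eps$, estimates \eqref{e:E}, \eqref{e:P} and \eqref{e:R} give $P\le C(T+S)$, with $C$ independent of $A$ and $\eps$. Insert this in \eqref{e:S}, and fix $A$ large and $\eps$ small. We obtain $S\lesssim T$, hence $P\lesssim T$, and finally $E\lesssim T$ by \eqref{e:E}. \qed

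\appendix

\section{Uniform rectifiability implies the packing condition}

We prove Proposition \ref{p:ur}. That flatness and Harnack Chains produce exterior Corkscrews is a known principle; see \cite{AHMNT,Pa}.

Let $B(x,t)$ be a boundary ball, and let $\eta$ be small. If $\beta_2(x,t)$ is small enough, then the lower bound on $\sigma$ places $\Delta(x,t/2)$ within $\eta t$ of a hyperplane $P$. Each of the two components of $\{Y\in B(x,t/2):\dist(Y,P)>\eta t\}$ lies either in $\Omega$ or in $F$.

Suppose that both lie in $\Omega$, and let $K$ be the projection of $\Delta(x,t/8)$ on $P$. Given $y\in K$ and $C\eta t<a<t/C$, join the two points at distance $a$ above and below $y$ by a Harnack Chain. The chain crosses $P$ within $Ca$ of $y$, at a point where $\delta\ge ca$. So $K$ omits a disc of radius $ca/2$ there. Thus $K$ is uniformly porous at all these scales, and can be covered by $C\eta^{\alpha-n}$ discs of radius $\eta t$, with $\alpha>0$ independent of $\eta$. Then $H^n_\infty(\Delta(x,t/8))\lesssim\eta^\alpha t^n$, which is false for small $\eta$.

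Hence $|F\cap B(x,t)|\ge c_nt^{n+1}$ whenever $\beta_2(x,t)$ is below a fixed threshold. Take $\kappa=4^{-n-1}c_n$. Let $Y\in\T$, and let $y\in\pom$ be nearest to $Y$. Then $\beta_2(x,t)\gtrsim1$ for all $x\in\Delta(y,\delta(Y)/2)$ and $\delta(Y)/4<t<\delta(Y)/2$. Therefore
\[
\frac1{\delta(Y)}\lesssim\frac1{\delta(Y)^{n+1}}\int_{\delta(Y)/4}^{\delta(Y)/2}\int_{B(Y,2\delta(Y))}\beta_2(x,t)^2\,d\sigma(x)\frac{dt}t .
\]
By Fubini's theorem, the measure $1_\T\,dY/\delta$ gives mass $\lesssim\N r^n$ to any ball of radius $r$ centered on $\pom$. It follows that it gives mass $\lesssim(1+\N)r^n$ to every ball of radius $r$. Now \eqref{e:mz} yields \eqref{e:pack}. \qed

\section{Sharpness of the exponent}

We prove Theorem \ref{t:sharp}. In this appendix, constants depend only on $n$.

\subsection{The construction}

A \emph{cage of scale $h$} on a sphere of radius at most $1/2$ consists of the closed balls of radius $\tau\eta h$ centered at a maximal $\eta h$-separated subset of the sphere. The \emph{weight} of a family of balls is the sum of the $n$-th powers of the radii. Fix $\tau\le1/100$ so that every cage below has weight at most $1/100$. The small number $\eta$ will be fixed later, depending only on $n$. Fix also $m$ so large that $B(0,1/4)$ contains $m$ disjoint closed balls of radius $10(2/m)^{1/n}$.

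Put $L=2+\lceil\frac N4\log M\rceil$. We begin with the closed unit ball $D_0$, carrying the label $L$. A ball with label 0 is \emph{terminal}, and is kept. A ball with label $j\ge1$ is \emph{active}. It is replaced by children according to one of the following rules, which we state for the unit ball. Labels larger than $L$ are reset to $L$.

\smallskip\noindent{\bf Rule I}. Take a cage of scale $1/4$ on $\partial B(0,1/2)$, with label $j+1$, and let $p'$ be its weight. Add $m$ equal balls with label $j-1$, concentric with the $m$ balls fixed above, of total weight $p=1+1/N-p'$.

\smallskip\noindent{\bf Rule II} (for $N=1$ only). Take $\overline{B(0,1/4)}$ with label 0. For $1\le i\le j$, add a cage of scale $4^{-i}$ on $\partial B(0,\frac14+4^{-i})$, with label $j+2-i$.

\smallskip
We use one rule throughout. Let $F$ be the intersection of the resulting decreasing compact sets, and let $\Omega=\ree\setminus F$. Rule II will give the NTA example. We write $r_D$ and $j(D)$ for the radius and label of $D$. Apart from the central ball of Rule II, the children $D'$ of $D$ have disjoint dilates $10D'\subset D$, and these miss the central ball.

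\subsection{Geometric properties}

Let $z=1+4/N$. For every active $D$, summing over its children,
\begin{equation}\label{e:area}
\sum r_{D'}^nz^{j(D')}\le\Big(1-\frac2{N+4}\Big)r_D^nz^{j(D)},\qquad\sum r_{D'}^n5^{j(D')}\le\frac12\,r_D^n5^{j(D)} .
\end{equation}
For Rule I this follows from $p/z+p'z\le(1+2/N)/z$ and $p/5+5p'\le1/2$. For Rule II, where $z=5$, it follows from $\frac1{80}+\frac1{100}\sum_{i\ge1}5^{2-i}<\frac12$. Hence the points lying in infinitely many balls form an $H^n$-null set. Moreover, if $G_l$ is the union of the active balls of generation $l$, then
\begin{equation}\label{e:size}
\sigma(D)\lesssim z^{j(D)}r_D^n\lesssim Mr_D^n,\qquad\sigma(G_l)\lesssim5^L2^{-l}.
\end{equation}

\emph{Upper regularity.} Let $B(x,r)$ be a boundary ball. Let $D$ be the smallest active ball containing $x$ with $r_D\ge r/4$. Then $F\cap B(x,r)\subset D$, and the active children of $D$ that meet $B(x,r)$ have radius less than $r$. Those in any one cage have weight $\lesssim r^n$. There are boundedly many other children, and labels decrease from one cage to the next. So \eqref{e:size} gives $\sigma(\Delta(x,r))\lesssim Mr^n$.

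\emph{Content.} Each ball $D$ carries a measure $\nu_D$ on $\pom\cap D$ with mass $r_D^n$ and $\nu_D(B(Y,r))\le Cr^n$, where $C$ does not depend on $\eta$. For Rule II, use the central sphere. For Rule I, split mass among children in proportion to $r_{D'}^n$, and spread it evenly on terminal spheres. Since $p+p'\ge1$, each descendant $D'$ receives at most $r_{D'}^n$, and the argument just given applies.

\emph{Corkscrews.} Let $x,r,D$ be as above. Either $x$ is within $r/2$ of a terminal child of $D$, or it lies in an active child $D'$ with $r\lesssim r_{D'}<r/4$. In both cases $H^n_\infty(\Delta(x,r))\gtrsim r^n$, and $B(x,r)$ contains an interior Corkscrew point. Under Rule II it also contains an exterior one.

\emph{Harnack Chains.} For active $D$, remove from $2D$ the terminal children and the doubles of the active children. The resulting sets $\Pi_D$, together with the exterior of $2D_0$, partition $\Omega$. On $\Pi_D$, the function $\delta$ is comparable to the smaller of $r_D$ and the distance to the terminal children. So two points of $\Pi_D$ may be joined as in the complement of the terminal children, going around each removed double along its boundary. Two general points are joined by climbing from each, through the spheres $\partial(2D)$, to the first common $\Pi_D$. The separation of the children ensures that no scale larger than a constant times $|Y-Y'|+\delta(Y)$ is needed to join $Y$ to $Y'$.

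\emph{Packing.} Under Rule II, $\T$ is empty for small $\kappa$. Under Rule I, let $f\in C_c^\infty(\Omega)$. Let $\Pi'_D$ be $2D$ minus the children of $D$, or $2D\setminus D$ if $D$ is terminal; for $D_0$ use $3D_0$ in place of $2D_0$. These sets have bounded overlap and uniform scale invariant Poincar\'e constants. Let $e_D=\iint_{\Pi_D'}|\nabla f|$, and let $a_D$ be $r_D^n$ times the mean of $|f|$ on $2D\setminus D$. For terminal $D$ we have $a_D\lesssim e_D$. For active $D$,
\[
\sum_{D'\text{ child of }D}a_{D'}\ge(1+1/N)\,a_D-Ce_D .
\]
Only finitely many terms are non-zero, so summation gives $\sum a_D\lesssim N\iint|\nabla f|$. For small $\kappa$, the set $\T$ misses the doubles of the terminal balls. It is thus covered by the parts of the $\Pi_D'$ where $\delta\approx r_D$. Hence $\iint_\T|f|/\delta\lesssim\sum(a_D+e_D)\lesssim N\iint|\nabla f|$.

\emph{The UR constant.} Let $M=2$ and use Rule I. Then $\beta_2\lesssim1$, and $\beta_2(x,t)\lesssim t/r_D$ if $x$ lies on a terminal ball $D$ and $t\le r_D$. Every other pair $(x,t)$ with $t\le2$ has $x\in D$ and $t\approx r_D$ for some active $D$. So the Carleson integral over a ball $D$ is bounded by $C\sum_{D'\subset D}r_{D'}^n$, which is $\lesssim Nr_D^n$ by \eqref{e:area}. Thus $\N\lesssim N$.

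\subsection{Harmonic measure}

Fix $X$ with $|X|>1$, and write $\omega=\omega^X$. Consider a cage of scale $h$, with its parent rescaled to the unit ball, and a point $Z\in\Omega$ on its sphere. In $B(Z,h/2)$, all of $F$ belongs to the cage. Adding up the measures $\nu_{D'}$ of the cage balls, we see that
\[
H^n_\infty(F\cap B(Z,a))\ge c\tau^na^n,\qquad4\eta h\le a\le h/10,
\]
with $c$ independent of $\eta$. Iterating \eqref{e:bou} gives $1-\omega^Z(\text{cage})\le C\eta^\alpha$, with $C$ and $\alpha>0$ independent of $\eta$. Fix $\eta$ so that this is at most $1/11$. The maximum principle outside the sphere then shows that
\[
\omega(\text{other children enclosed by the sphere})\le\tfrac1{10}\,\omega(\text{cage}).
\]

Before labels are reset, the children of an active ball $D$ with label $j$ therefore satisfy $\sum4^{-j(D')}\omega(D')\le4^{-j}\omega(D)$. For Rule I this is because $\frac14+\frac4{10}<1$. For Rule II it is because $\sum_{i\ge1}10^{1-i}4^{i-2}+(4/10)^j<1$. Resetting increases the sum by at most $4^{-L}\omega(D)$. Since $\sum\omega(D')=\omega(D)$, we get
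\[
\sum\big(1-4^{-j(D')}\big)\omega(D')\ge\big(1-2\cdot4^{-L}\big)\big(1-4^{-j}\big)\omega(D).
\]
Terminal children contribute nothing on the left. Hence $\omega(G_l)\ge\frac12(1-2\cdot4^{-L})^l\,\omega(D_0)$.

By Theorem \ref{t:main}, $\omega\ll\sigma$. If $k^X\in L^q(\sigma)$, then $\omega(G_l)\le\|k^X\|_q\,\sigma(G_l)^{1-1/q}$. Using \eqref{e:size} and letting $l\to\infty$, we find that $1-2\cdot4^{-L}\le2^{-(1-1/q)}$. Since $L\ge2$, this forces
\[
q-1\le10\cdot4^{-L}<M^{-N/3}.
\]
By Harnack's inequality the choice of $X$ is immaterial, and Theorem \ref{t:sharp} is proved. \qed

\begin{thebibliography}{AHMMT}

\bibitem[Az]{Az} J. Azzam, \emph{Harmonic measure and the analyst's traveling salesman theorem}, arXiv:1905.09057.

\bibitem[AHMMT]{AHMMT} J. Azzam, S. Hofmann, J. M. Martell, M. Mourgoglou and X. Tolsa, \emph{Harmonic measure and quantitative connectivity: geometric characterization of the $L^p$-solvability of the Dirichlet problem}, Invent. Math. 222 (2020).

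\bibitem[AHMNT]{AHMNT} J. Azzam, S. Hofmann, J. M. Martell, K. Nystr\"om and T. Toro, \emph{A new characterization of chord-arc domains}, J. Eur. Math. Soc. 19 (2017).

\bibitem[AMT]{AMT} J. Azzam, M. Mourgoglou and X. Tolsa, \emph{Singular sets for harmonic measure on locally flat domains with locally finite surface measure}, Int. Math. Res. Not. (2017).

\bibitem[Ba]{Ba} M. Badger, \emph{Null sets of harmonic measure on NTA domains: Lipschitz approximation revisited}, Math. Z. 270 (2012).

\bibitem[BL]{BL} B. Bennewitz and J. L. Lewis, \emph{On weak reverse H\"older inequalities for nondoubling harmonic measures}, Complex Var. Theory Appl. 49 (2004).

\bibitem[BJ]{BJ} C. Bishop and P. Jones, \emph{Harmonic measure and arclength}, Ann. of Math. 132 (1990).

\bibitem[Bo]{Bo} J. Bourgain, \emph{On the Hausdorff dimension of harmonic measure in higher dimension}, Invent. Math. 87 (1987).

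\bibitem[CFMS]{CFMS} L. Caffarelli, E. Fabes, S. Mortola and S. Salsa, \emph{Boundary behavior of nonnegative solutions of elliptic operators in divergence form}, Indiana Univ. Math. J. 30 (1981).

\bibitem[Da]{Da} B. Dahlberg, \emph{Estimates of harmonic measure}, Arch. Rational Mech. Anal. 65 (1977).

\bibitem[DJ]{DJ} G. David and D. Jerison, \emph{Lipschitz approximation to hypersurfaces, harmonic measure, and singular integrals}, Indiana Univ. Math. J. 39 (1990).

\bibitem[DS]{DS} G. David and S. Semmes, \emph{Singular integrals and rectifiable sets in $\mathbb R^n$}, Ast\'erisque 193 (1991).

\bibitem[FOR]{FOR} K. F\"assler, T. Orponen and S. Rigot, \emph{Semmes surfaces and intrinsic Lipschitz graphs in the Heisenberg group}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem[Ga]{Ga} J. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem[Ge]{Ge} F. W. Gehring, \emph{The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math. 130 (1973).

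\bibitem[HKM]{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford Univ. Press, 1993.

\bibitem[HM]{HM} S. Hofmann and J. M. Martell, \emph{Uniform rectifiability and harmonic measure I: Uniform rectifiability implies Poisson kernels in $L^p$}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 577--654.

\bibitem[HPR]{HPR} T. Hyt\"onen, C. P\'erez and E. Rela, \emph{Sharp reverse H\"older property for $A_\infty$ weights on spaces of homogeneous type}, J. Funct. Anal. 263 (2012).

\bibitem[La]{La} M. Lavrentiev, \emph{Boundary problems in the theory of univalent functions}, Mat. Sb. 1(43) (1936).

\bibitem[MZ]{MZ} N. Meyers and W. Ziemer, \emph{Integral inequalities of Poincar\'e and Wirtinger type for BV functions}, Amer. J. Math. 99 (1977).

\bibitem[Pa]{Pa} A. Pathak, \emph{Weak geometric lemma for ADR boundary of a uniform domain implies uniform rectifiability}, arXiv:2607.27114.

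\bibitem[RR]{RR} F. and M. Riesz, \emph{\"Uber die Randwerte einer analytischen Funktion}, Quatri\`eme Congr\`es des Math\'ematiciens Scandinaves, Stockholm, 1916.

\bibitem[Se]{Se} S. Semmes, \emph{Analysis vs. geometry on a class of rectifiable hypersurfaces in $\mathbb R^n$}, Indiana Univ. Math. J. 39 (1990).

\end{thebibliography}

\end{document}
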